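# Solovay models at all singular cardinals of countable cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that $L(\mathcal P(\kappa))$ satisfies the axiom of choice whenever $\kappa$ is a singular strong limit cardinal of uncountable cofinality. We show that the converse can hold at all infinite cardinals at once, together with GCH. In our model, for every cardinal $\kappa$ of countable cofinality, every subset of ${}^\omega\kappa$ in $L(\mathcal P(\kappa))$ has the perfect set property. The main tool is a general theorem: after a Mahlo cardinal is Lévy collapsed to $\kappa^+$, any $\kappa$-linked forcing that makes $\kappa$ a strong limit of cofinality $\omega$ produces a Solovay model at $\kappa$. We also obtain a model in which $\aleph_\omega$ is a strong limit and $\aleph_{\omega+1}$ is supercompact in $\mathrm{HOD}_x$ for every $x\subseteq\aleph_\omega$.

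## 1. Introduction

Let $\kappa\ge\omega$ be a strong limit cardinal of cofinality $\omega$. Give ${}^\omega\kappa$ the product topology and ${}^\kappa2$ the bounded topology. A set $A\subseteq{}^\omega\kappa$ has the *perfect set property* if either $|A|\le\kappa$, or $A$ contains a closed subset of ${}^\omega\kappa$ homeomorphic to ${}^\kappa2$. Both alternatives have witnesses coded by subsets of $\kappa$. We consider two statements, the second for any infinite cardinal.

* $\mathsf{PSP}(\kappa)$: every subset of ${}^\omega\kappa$ in $L(\mathcal P(\kappa))$ has the perfect set property.
* $\mathsf T(\kappa)$: $L(\mathcal P(\kappa))$ contains no $\kappa^+$-sequence of distinct subsets of $\kappa$.

### Previous results

Solovay [So] proved $\mathsf{PSP}(\omega)$ and $\mathsf T(\omega)$ consistent. Schlicht [Sc] obtained the perfect set property at uncountable regular cardinals. At singular cardinals there is an obstruction in ZFC.

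**Shelah's theorem** [Sh]. *If $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then $L(\mathcal P(\kappa))\models\mathrm{AC}$.*

At countable cofinality, the main tool has been the supercompact extender-based Prikry forcing, which Merimovich introduced in [M1, §6] and developed in [M2].

* Cummings, Friedman, Magidor, Rinot and Sinapova [CFMRS] used a diagonal relative of this forcing to make $\kappa^+$ supercompact in $\mathrm{HOD}_x$ for all $x\subseteq\kappa$. Their $\kappa$ is a limit of large cardinals. See also [BGNU].
* Dimonte, Poveda and Thei [DPT] proved that Merimovich's forcing gives $\mathsf{PSP}(\kappa)$ at a former supercompact $\kappa$. Earlier, Cramer [Cr] had derived $\mathsf{PSP}(\kappa)$ from Woodin's axiom $I_0$.
* Apter and Magidor [AM] built a choiceless model with $\mathrm{DC}_{\aleph_n}$ for all $n$ in which $\aleph_{\omega+1}$ is measurable.
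* A model of $\mathsf{PSP}(\aleph_\omega)$ was announced by Poveda and Thei, as reported in [ST, §9]. The current version of their preprint [PT] states its main results only at large $\kappa$. I claim no priority for that single instance, and do not use it.

The global results about HOD in [CFG] and [GM] concern definability without subsets of $\kappa$ as parameters. None of these works treats $L(\mathcal P(\kappa))$ at all cardinals of countable cofinality.

### New results

**Theorem A.** *Suppose there is a supercompact cardinal with two Mahlo cardinals above it. Then a rank initial segment of some forcing extension is a model of ZFC + GCH in which the following hold for every infinite cardinal $\kappa$.*

1. *If $\operatorname{cf}\kappa=\omega$, then $\mathsf{PSP}(\kappa)$ holds.*
2. *If $\kappa$ is regular or $\operatorname{cf}\kappa=\omega$, then $\mathsf T(\kappa)$ holds.*

*Consequently, in this model,*
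$$L(\mathcal P(\kappa))\models\mathrm{AC}\iff\omega<\operatorname{cf}\kappa<\kappa .$$

Thus Shelah's theorem is optimal at all cardinals simultaneously. The proof rests on the discovery that singular Solovay models need no special forcing. A poset is *$\kappa$-linked* if it is a union of $\kappa$ sets of pairwise compatible conditions.

**Theorem B.** *Let $\kappa<\lambda$ be inaccessible and let $K\subseteq\operatorname{Col}(\kappa,{<}\lambda)$ be generic. Let $W$ be an extension of $V[K]$ by a poset $\mathbb Q$, and suppose that $\kappa$ is a strong limit cardinal of cofinality $\omega$ in $W$. Assume that either*

* *$\lambda$ is Mahlo in $V$ and $\mathbb Q$ is $\kappa$-linked, or*
* *$\lambda$ is weakly compact in $V$ and $\mathbb Q$ is $\kappa^+$-c.c.*

*Then $\mathsf{PSP}(\kappa)$ and $\mathsf T(\kappa)$ hold in $W$.*

This applies to ordinary Prikry forcing, and to Prikry and Radin forcing with guided collapses. No homogeneity is assumed.

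At $\aleph_\omega$ we also control ordinal definability. Here $\mathrm{HOD}_x$ is the class of sets hereditarily definable from ordinals and the parameter $x$.

**Theorem C.** *Let $\kappa$ be supercompact and $\lambda>\kappa$ Mahlo. There is a forcing extension in which $\kappa=\aleph_\omega$, $\lambda=\aleph_{\omega+1}$, GCH holds up to and including $\aleph_\omega$, and:*

1. *every subset of ${}^\omega\kappa$ definable from a $\kappa$-sequence of ordinals has the perfect set property;*
2. *$\lambda$ is inaccessible in $\mathrm{HOD}_x$ for every $x\subseteq\kappa$.*

*Suppose moreover that in $V$ the cardinal $\lambda$ is supercompact and every set of ordinals is coded into the continuum function arbitrarily high up. Then $\lambda$ is supercompact in each such $\mathrm{HOD}_x$.*

The coding hypothesis is obtained by the usual preparatory forcing. Theorem C brings the result of [CFMRS] down to the first singular cardinal.

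**Sources of ideas.** The back-and-forth argument in §2 follows Woodin's characterization of classical Solovay models (see [BB]) and its versions for $\Sigma$-Prikry forcing in [DPT] and [ST]. The new point is that chain conditions and covering suffice, with no Prikry structure. A related distributivity property is studied in [BTW]. The reflection arguments in §3 are classical for $\kappa=\omega$; see [HS] and [BB]. The forcing in §4 is a variant of those in [FW] and [Cu], and its analysis follows [G]. Standard facts about forcing are in [J].

## 2. Solovay algebras

In this section $M$ is a ground model of ZFC in which $\kappa$ is an uncountable strong limit cardinal of cofinality $\omega$ and $\lambda>\kappa$ is inaccessible. A set is *small* if it belongs to $M$ and has size less than $\lambda$ there. "Generic" means $M$-generic.

An outer model $W$ of ZFC has the *covering property* if every small set is, in $W$, a union of countably many members of $M$ of $M$-cardinality less than $\kappa$.

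**Definition 2.1.** A complete Boolean algebra $\mathbb B\in M$ is a *Solovay algebra* if:

* **(S1)** $\mathbb B$ is $\lambda$-c.c., and every small subset of $\mathbb B$ lies in a small complete subalgebra;
* **(S2)** $\mathbb B$ adds no bounded subsets of $\kappa$;
* **(S3)** $\mathbb B$ forces the covering property.

We then call $W=M[G]$ a *Solovay extension* of $M$. Note that $\lambda=(\kappa^+)^W$.

A *small extension* is a model $M[G\cap\mathbb A]$, where $\mathbb A$ is a small complete subalgebra. By (S1), every $\kappa$-sequence of ordinals in $W$ lies in a small extension. If $h\in W$ is a subset of a small set, then $M[h]$ is itself a small extension: take the complete subalgebra generated by the Boolean values $\|a\in\dot h\|$.

Moreover, $W$ is a Solovay extension of every small extension. Conditions (S2), (S3) and the chain condition clearly pass to the quotient. For the rest of (S1), a subset of the quotient of size less than $\lambda$ is covered by the image of a small complete subalgebra $\mathbb C\supseteq\mathbb A$. This image is a complete subalgebra of the quotient, because the join of the image of a set named by $\dot S\subseteq\mathbb C$ is represented by $\bigvee_{c\in\mathbb C}(c\wedge\|c\in\dot S\|)\in\mathbb C$.

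The first lemma reduces genericity to countably many requirements.

**Lemma 2.2.** *Let $\mathbb B$ be a Solovay algebra, $\mathbb C$ a small complete subalgebra, and $W$ any outer model with the covering property. In $W$ there is a sequence $\langle D_n:n<\omega\rangle$ of dense open subsets of $\mathbb B^+$, each in $M$, with the following property. Whenever $b_0\ge b_1\ge\cdots$ and $b_n\in D_n$ for all $n$, the filter*
$$\{c\in\mathbb C:\exists n\ b_n\le c\}$$
*is generic on $\mathbb C$.*

*Proof.* First consider a sequence $\langle E_i:i<\theta\rangle\in M$ of maximal antichains of $\mathbb C$, where $\theta<\kappa$. In a $\mathbb B$-generic extension, let $f(i)$ be the member of $E_i$ in the generic filter. By (S3), write $\mathbb C=\bigcup_nY_n$, with each $Y_n\in M$ of size less than $\kappa$. By (S2), the sets
$$f_n=f\cap(\theta\times Y_n),\qquad r=\{(i,n):i\in\operatorname{dom}f_n\}$$
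all belong to $M$. Fix names for them, and let $D'_n$ be the dense open set of conditions deciding both $\dot r$ and $\dot f_n$.

Any filter meeting every $D'_n$ meets every $E_i$. Indeed, it decides a single value of $\dot r$, and this value contains some pair $(i,n)$. A member of the filter in $D'_n$ then decides $\dot f(i)$, so it lies below an element of $E_i$.

The set of all maximal antichains of $\mathbb C$ in $M$ is small. In $W$ it is therefore a union of countably many families of the kind just treated. Enumerate the resulting dense sets. ∎

Suppose $\mathbb A$ is a small complete Boolean algebra and $b\in\mathbb B^+$ forces that $\dot h$ is generic on $\mathbb A$. For $0<d\le b$ put
$$\pi_{\dot h}(d)=\bigwedge\{a\in\mathbb A:d\Vdash a\in\dot h\}.$$
Then $d\Vdash\pi_{\dot h}(d)\in\dot h$, so $\pi_{\dot h}(d)>0$. For a filter $k$, write $\dot h^k=\{a:\|a\in\dot h\|\in k\}$.

**Lemma 2.3.** *In this situation, let $\mathbb B$ be a Solovay algebra and $W$ any outer model with the covering property. Let $h\in W$ be generic on $\mathbb A$, with $\pi_{\dot h}(b)\in h$. Let $\mathbb C\subseteq\mathbb B$ be a small complete subalgebra containing $b$ and all $\|a\in\dot h\|$. Then $W$ contains a generic $k\subseteq\mathbb C$ with $b\in k$ and $\dot h^k=h$.*

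*Proof.* Write $\pi=\pi_{\dot h}$ and $Q=\{d:0<d\le b,\ \pi(d)\in h\}$.

Let $d\in Q$ and let $D\in M$ be dense open in $\mathbb B^+$. If $0<a\le\pi(d)$, then $d$ does not force $a\notin\dot h$. So some $d'\le d$ in $D$ forces $a\in\dot h$, and then $\pi(d')\le a$. Thus $\{\pi(d'):d'\le d,\ d'\in D\}$ is dense below $\pi(d)$. By genericity of $h$, $d$ has an extension in $D\cap Q$.

In $W$, choose a descending sequence of conditions $b_n\in D_n\cap Q$, with $D_n$ as in Lemma 2.2. It generates a generic $k\subseteq\mathbb C$ containing $b$. If $a\in\dot h^k$, then some $b_n$ forces $a\in\dot h$, so $a\ge\pi(b_n)\in h$. Hence $\dot h^k\subseteq h$. Both are ultrafilters, so they are equal. ∎

**Theorem 2.4 (Uniqueness).** *Let $\mathbb B,\mathbb B'$ be Solovay algebras, let $G\subseteq\mathbb B$ be generic, and let $b'\in\mathbb B'$ be nonzero. In some forcing extension of $W=M[G]$ there is a generic $G'\subseteq\mathbb B'$ containing $b'$ such that $M[G']$ and $W$ have the same $\kappa$-sequences of ordinals.*

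*Proof.* Restricting $\mathbb B'$, assume $b'=1$. In $W$, let $\mathbb T$ consist of the pairs $(\mathbb A,h)$, where $\mathbb A$ is a small complete subalgebra of $\mathbb B'$ and $h\in W$ is generic on $\mathbb A$. Order $\mathbb T$ by reverse inclusion in both coordinates.

By (S1) and Lemma 2.3, applied to the canonical name for the generic on $\mathbb A$, each small subset of $\mathbb B'$ is contained in $\mathbb A$ for densely many $(\mathbb A,h)$.

We claim that for each $\kappa$-sequence of ordinals $x\in W$, densely many $(\mathbb A,h)$ satisfy $x\in M[h]$. Fix $(\mathbb A,h)$. Choose a small complete subalgebra $\mathbb C\subseteq\mathbb B$ with $x,h\in M[G\cap\mathbb C]$. Choose a $\mathbb C$-name $\dot h$ for $h$, and $c_0\in G\cap\mathbb C$ forcing that $\dot h$ is generic on $\mathbb A$.

For nonzero $c\le c_0$ in $\mathbb C$, put $a_c=\pi_{\dot h}(c)\in\mathbb A$. Extensions by $\mathbb B'$ have the covering property, so Lemma 2.3 for $\mathbb B$ applies inside them. Hence in $M$ we can choose $\mathbb B'$-names $\dot g_c$ such that
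$$a_c\Vdash_{\mathbb B'}\text{“$\dot g_c$ is generic on $\mathbb C$, $\ c\in\dot g_c$, and $\dot h^{\dot g_c}=\dot G'\cap\mathbb A$”.}\tag{1}$$
Let $c^*=\pi_{\dot g_c}(a_c)$, so that $0<c^*\le c$. The elements $c^*$ form a set in $M$ that is dense below $c_0$. Fix $c$ with $c^*\in G$.

Now apply Lemma 2.3 for $\mathbb B'$ inside $W$. We obtain $(\mathbb A_1,h_1)\in\mathbb T$ with $\mathbb A\subseteq\mathbb A_1$, $a_c\in h_1$ and $\dot g_c^{h_1}=G\cap\mathbb C$. For $a\in\mathbb A$, (1) gives
$$a\in h_1\iff\|a\in\dot h\|\in\dot g_c^{h_1}\iff a\in h.$$
So $(\mathbb A_1,h_1)$ extends $(\mathbb A,h)$, and $x\in M[h_1]$. This proves the claim.

Force with $\mathbb T$ over $W$, and let $G'$ be the union of the filters $h$ that occur. Every maximal antichain of $\mathbb B'$ is small, so $G'$ is generic. Every $\kappa$-sequence of ordinals in $M[G']$ lies in one of the models $M[h]\subseteq W$. The claim gives the converse. ∎

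For a Solovay extension $W$, let $N=N(M,W)$ be the least inner model of ZF containing $M$ and all $\kappa$-sequences of ordinals of $W$. Explicitly,
$$N=\bigcup_{\alpha>\kappa\text{ limit}}L\bigl(V_\alpha^M\cup({}^\kappa\alpha)^W\bigr).$$
Every element of $N$ is definable in $N$ from an element of $M$ and a $\kappa$-sequence of ordinals. Every nonempty set in $N$ is, in $N$, a surjective image of some ${}^\kappa\eta$. Hence $N$ is closed under $\kappa$-sequences in $W$ and satisfies $\mathrm{DC}_\kappa$. It contains $L(\mathcal P(\kappa))^W$, and it is unchanged if $M$ is replaced by a small extension.

**Corollary 2.5.** *For each formula $\varphi$ there is a formula $\varphi^*$, with parameters $\kappa,\lambda$, such that for every small extension $M_1\subseteq W$ and every $a\in M_1$,*
$$N\models\varphi(a)\iff M_1\models\varphi^*(a).$$

*Proof.* Let $\varphi^*(a)$ say that some nonzero element of some Solovay algebra forces $\varphi(a)$ to hold in the associated model $N$. The forward implication holds because $W$ is a Solovay extension of $M_1$. The reverse implication follows from Theorem 2.4 over $M_1$, since $N$ depends only on the ground model and the $\kappa$-sequences of ordinals. ∎

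**Theorem 2.6.** *In $N$ there is no $\lambda$-sequence of distinct subsets of $\kappa$, and every subset of ${}^\omega\kappa$ has the perfect set property. In particular, $W$ satisfies $\mathsf T(\kappa)$ and $\mathsf{PSP}(\kappa)$.*

*Proof.* By Corollary 2.5, every set of ordinals in $N$ lies in a small extension, where $\lambda$ is inaccessible. This proves the first assertion.

Let $A\subseteq{}^\omega\kappa$ belong to $N$. After replacing $M$ by a small extension, we may assume that $A=\{x:N\models\varphi(x,m)\}$ with $m\in M$. If $A\subseteq M$, then $|A|\le\kappa$, since $({}^\omega\kappa)^M$ is small. Otherwise there are a small complete subalgebra $\mathbb C$, a $\mathbb C$-name $\dot x$ and $c\in\mathbb C^+$ with
$$c\Vdash_{\mathbb C}\ \dot x\in{}^\omega\kappa\setminus M\ \wedge\ \varphi^*(\dot x,m).$$

Let $0<b\le c$ in $\mathbb B$, and let $\theta<\kappa$ be an infinite cardinal. The tree
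$$\{t\in{}^{<\omega}\kappa:b\wedge\|t\subseteq\dot x\|>0\}$$
has a level of size greater than $\theta$. Otherwise the tree would have size at most $\theta$, and (S2) would give $b\Vdash\dot x\in M$.

Work in $W$. The space ${}^\kappa2$ is homeomorphic to a product $\prod_n\theta_n$ of discrete spaces, where the $\theta_n<\kappa$ are infinite cardinals. Take $\langle D_n\rangle$ from Lemma 2.2. By the previous paragraph we can recursively choose $b_s\le c$ and $t_s\in{}^{<\omega}\kappa$, for $s\in\bigcup_n\prod_{i<n}\theta_i$, so that:

* $b_s\in D_{|s|}$ and $b_s\Vdash t_s\subseteq\dot x$;
* $b_{s^\frown\xi}\le b_s$;
* the $t_{s^\frown\xi}$, for $\xi<\theta_{|s|}$, are distinct extensions of $t_s$ of a common length.

The map $z\mapsto x_z=\bigcup_nt_{z\restriction n}$ is a homeomorphism of $\prod_n\theta_n$ onto a closed set. For each $z$, the conditions $b_{z\restriction n}$ generate a generic $h_z\subseteq\mathbb C$ with $c\in h_z$ and $\dot x^{h_z}=x_z$. So $M[h_z]$ is a small extension satisfying $\varphi^*(x_z,m)$. By Corollary 2.5, $x_z\in A$. ∎

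## 3. Proof of Theorem B

By Theorem 2.6, it suffices to prove the following.

**Proposition 3.1.** *Under the hypotheses of Theorem B, $W$ is a Solovay extension of a model $M$ that is an extension of $V$ by a forcing of size less than $\lambda$.*

*Proof.* Let $\mathbb B$ be the completion of $\operatorname{Col}(\kappa,{<}\lambda)*\dot{\mathbb Q}$, where $\dot{\mathbb Q}$ is forced to be $\kappa$-linked or $\kappa^+$-c.c., as appropriate. Then $\mathbb B$ is $\lambda$-c.c.

To verify (S1) in $V$, let $Z\subseteq\mathbb B$ have size less than $\lambda$. It suffices to find an inaccessible $\alpha<\lambda$ and an $\alpha$-c.c. subalgebra $\mathbb A\supseteq Z$ of size at most $\alpha$ that is closed under joins of fewer than $\alpha$ elements. Such an $\mathbb A$ is a complete subalgebra: the join of $S\subseteq\mathbb A$ equals the join of a maximal antichain in the downward closure of $S$ in $\mathbb A$.

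*The Mahlo case.* Take $X\prec H_\chi$, for large $\chi$, containing the relevant objects and including $Z$, such that $\alpha=X\cap\lambda=|X|$ is inaccessible and ${}^{<\alpha}X\subseteq X$. Put $\mathbb A=\mathbb B\cap X$.

Consider $\alpha$ many nonzero elements of $\mathbb A$. Below each, choose $(k,\dot q)\in X$ such that $k$ decides the index of a linked piece containing $\dot q$. Note that $k\in\operatorname{Col}(\kappa,{<}\alpha)$. The same index occurs $\alpha$ times, and $\operatorname{Col}(\kappa,{<}\alpha)$ is $\alpha$-c.c. So two of the elements are compatible.

*The weakly compact case.* By the chain condition, $Z$ lies in a complete subalgebra of size at most $\lambda$. We may assume its universe is $\lambda$. Its chain condition is a $\Pi^1_1$ statement over $V_\lambda$. Reflect this statement, together with closure under the Boolean operations and under joins of size less than $\lambda$, to an inaccessible $\alpha\supseteq Z$.

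Thus (S1) holds in both cases. In $W=V[G]$, a single subset of $\kappa$ codes all bounded subsets of $\kappa$ together with a cofinal $\omega$-sequence. It lies in $M=V[G\cap\mathbb A]$ for some complete subalgebra $\mathbb A$ of size less than $\lambda$. So $M$ meets the standing assumptions of §2 and has the same bounded subsets of $\kappa$ as $W$. As in §2, the quotient algebra satisfies (S1).

For $\kappa\le\gamma<\lambda$, take a surjection $e:\kappa\to\gamma$ in $V[K]$. Each $e\restriction\xi$ with $\xi<\kappa$ belongs to $V$. If $\langle\xi_n\rangle\in W$ is cofinal in $\kappa$, then $\gamma=\bigcup_ne[\xi_n]$. Hence $W$ has the covering property over $M$. Finally, restrict the quotient to a condition in its generic filter that forces (S2) and (S3). ∎

For regular cardinals we use the classical argument.

**Lemma 3.2.** *Let $\theta$ be regular, $\chi>\theta$ inaccessible, and $H\subseteq\operatorname{Col}(\theta,{<}\chi)$ generic. Then $\mathsf T(\theta)$ holds in any extension $V[H][J]$ by a poset of size at most $\theta$ in which $\theta$ remains a cardinal.*

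*Proof.* All terms of an ordinal-indexed sequence in $L(\mathcal P(\theta))$ are ordinal definable from a single $x\subseteq\theta$. A copy of the poset on $\theta$, and a name for $x$, lie in $V[H\restriction\gamma]$ for some $\gamma<\chi$. The final model is a weakly homogeneous extension of $V[H\restriction\gamma][J]$. So every subset of $\theta$ that is ordinal definable from $x$ lies in the latter model. There are fewer than $\chi=\theta^+$ such sets. ∎

## 4. Radin forcing with collapses

We need a forcing that turns every small limit cardinal into a former measurable $\rho$, and whose part at $\rho$ is $\rho$-linked. We give the construction in full.

### Measure sequences

Put $\mathbb L(\rho,\kappa)=\operatorname{Col}(\rho^{+3},{<}\kappa)$ for infinite cardinals $\rho$, and $\mathbb L(0,\kappa)=\operatorname{Col}(\omega,{<}\kappa)$.

A *guide* is a triple $(\kappa,U,F)$ as follows. The cardinal $\kappa$ satisfies $2^{\kappa^{+i}}=\kappa^{+i+1}$ for $i\le2$, and $U$ is a normal measure on $\kappa$. The members of $F$ are functions $h$ on the infinite cardinals below $\kappa$ with $h(\rho)\in\mathbb L(\rho,\kappa)$. We require:

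* **(F1)** any $\kappa$ members of $F$ have an upper bound in $F$ under pointwise inclusion modulo $U$;
* **(F2)** if each $D_\rho\subseteq\mathbb L(\rho,\kappa)$ is dense open, then some $h\in F$ has $h(\rho)\in D_\rho$ for $U$-almost all $\rho$.

Given such $\kappa$ and $U$, a suitable $F$ exists. Build a sequence of length $\kappa^+$, increasing modulo $U$, that handles the $\kappa^+$ instances of (F2). At each stage, list the earlier functions as $\langle h_i:i<\kappa\rangle$. By normality, $\bigcup_{i<\rho}h_i(\rho)$ is a condition for almost all $\rho$, so the construction continues.

We define *measure sequences* by recursion on $\kappa$. Let $\mathcal M_\kappa\subseteq V_\kappa$ be the set of measure sequences on smaller cardinals. A measure sequence $w$ on $\kappa=\kappa_w$ consists of a guide $(\kappa,U_w,F_w)$ and a sequence $\langle w(\beta):\beta<\ell(w)\rangle$ with $\ell(w)<\kappa^{++}$. Write
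$$\mathcal F(w)=\bigcap_{\beta<\ell(w)}w(\beta),\qquad Z|v=Z\cap V_{\kappa_v},$$
with $\mathcal F(w)=\mathcal P(\mathcal M_\kappa)$ if $\ell(w)=0$. For each $\beta<\ell(w)$ we require the following, where "almost all" refers to $w(\beta)$.

* **(M1)** $w(\beta)$ is a $\kappa$-complete ultrafilter on $\mathcal M_\kappa$ that projects to $U_w$ under $v\mapsto\kappa_v$.
* **(M2)** Every function $f$ with $f(v)\in V_{\kappa_v}$ is constant on almost all $v$.
* **(M3)** For $A\subseteq\mathcal M_\kappa$: $A\in\mathcal F(w\restriction\beta)$ iff $A|v\in\mathcal F(v)$ for almost all $v$.
* **(M4)** For $h\subseteq V_\kappa$: $h\in F_w$ iff $h|v\in F_v$ for almost all $v$.

These imply the following *gluing property*. If $B_v\in\mathcal F(v)$ and $g_v\in F_v$ for almost all $v$, then there are $B\in\mathcal F(w\restriction\beta)$ and $g\in F_w$ with $B_v=B|v$ and $g_v=g|v$ for almost all $v$. To see this, let $B=\{a:a\in B_v\text{ for almost all }v\}$, and define $g$ likewise. The equalities follow from (M2), and then (M3) and (M4) apply.

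Say that $u$ *repeats* if $\ell(u)=\beta+1$ and $\mathcal F(u\restriction\beta)=\mathcal F(u)$.

**Lemma 4.1.** *Suppose $2^{\kappa^{+i}}=\kappa^{+i+1}$ for $i\le2$, and $j:V\to M$ has critical point $\kappa$, with $M$ closed under $\kappa^{+3}$-sequences. Then there is a repeating measure sequence $u$ on $\kappa$ with $U_u=\{X\subseteq\kappa:\kappa\in j(X)\}$.*

*Proof.* Choose a guide with this normal measure. For $\beta<\kappa^{++}$ set
$$u(\beta)=\{X\subseteq\mathcal M_\kappa:u\restriction\beta\in j(X)\}.$$
Inductively, $u\restriction\beta$ is a measure sequence in $V$, and hence in $M$. Conditions (M1)–(M4) for $u(\beta)$ follow because $j(Z)\cap V_\kappa=Z$ for all $Z\subseteq V_\kappa$.

If no initial segment repeated, we could choose $A_\beta\in\mathcal F(u\restriction\beta)\setminus u(\beta)$ for every $\beta<\kappa^{++}$. These sets would be distinct, contradicting $2^\kappa=\kappa^+$. ∎

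### The forcing

Below, $\sigma$ and $\tau$ are $0$ or inaccessible. A *block above $\tau$* is a tuple $(c,w,A,h)$ with
$$\tau<\kappa_w,\qquad c\in\mathbb L(\tau,\kappa_w),\qquad A\in\mathcal F(w),\qquad h\in F_w .$$
A condition in $\mathbb R(\sigma,u)$ is a finite sequence of blocks whose last measure sequence is $u$. The first block is above $\sigma$. Each later block is above the cardinal $\kappa_w$ of the preceding block.

We put $q\le p$ if every measure sequence of $p$ occurs in $q$, and the following holds for each block $(c',w',A',h')$ of $q$, say above $\tau'$. Let $(c,w,A,h)$, say above $\tau$, be the first block of $p$ with $\kappa_w\ge\kappa_{w'}$. Then:

* $w'=w$ or $w'\in A$;
* $A'\subseteq A$, and $h'(\kappa_v)\supseteq h(\kappa_v)$ for all $v\in A'$;
* $c'\supseteq c$ if $\tau'=\tau$, and $c'\supseteq h(\tau')$ otherwise.

The extension is *direct*, written $q\le^*p$, if no blocks are added. We record four basic properties.

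**Adding a point.** For an $\mathcal F(w)$-large set of $v$, a condition can be extended by replacing its block $(c,w,A,h)$ with the two blocks
$$(c,v,A|v,h|v),\quad(h(\kappa_v),w,A,h).$$

**Factoring and closure.** Below a condition in which $w\ne u$ occurs, $\mathbb R(\sigma,u)$ is the product of cones in $\mathbb R(\sigma,w)$ and $\mathbb R(\kappa_w,u)$. The first factor has size at most $\kappa_w^+$. In the second, $\le^*$-descending sequences of length at most $\kappa_w^{++}$ have $\le^*$-lower bounds, by (F1) and (M1).

**Stems.** The *stem* of $s^\frown(c,u,A,h)$ is $t=(s,c)\in V_{\kappa_u}$, and we write this condition as $(t,A,h)$. Conditions with the same stem have a common extension with that stem. So $\mathbb R(\sigma,u)$ is $\kappa_u$-linked.

**Diagonalization.** Given conditions $(t,A_t,h_t)$ for $t$ in a set of stems, there is one pair $(A,h)$ such that each $(t,A,h)$ forces everything that $(t,A_t,h_t)$ forces. Indeed, by (F1) and (M2) we can arrange that $v\in A_t$ and $h(\kappa_v)\supseteq h_t(\kappa_v)$ whenever $v\in A$ and $t\in V_{\kappa_v}$. Any extension of $(t,A,h)$ then becomes an extension of $(t,A_t,h_t)$ once we discard, from the large sets in its blocks beyond $s$, all $v$ with $t\notin V_{\kappa_v}$.

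**Lemma 4.2 (Prikry property).** *For every $p\in\mathbb R(\sigma,u)$ and every sentence $\varphi$, some direct extension of $p$ decides $\varphi$.*

*Proof.* Write $\kappa=\kappa_u$. First suppose that $p$ has a single block, with collapse condition $c_0$. Call a stem *good* if some condition with that stem forces $\varphi$.

For each $\rho$ there are at most $\rho^{++}$ pairs $(v,s)$ with $\kappa_v=\rho$ and $s\in\mathbb R(\sigma,v)$. For each such pair, consider the set of $c\in\mathbb L(\rho,\kappa)$ such that either $(s,c)$ is good or no $(s,c')$ with $c'\supseteq c$ is good. It is dense open. By the closure of $\mathbb L(\rho,\kappa)$ and (F2), there is $(c_0,u,A_1,h_1)\le^*p$ such that, for $v\in A_1$ and $s\in\mathbb R(\sigma,v)$,
$$\text{if $(s,c)$ is good for some $c\supseteq h_1(\kappa_v)$, then $(s,h_1(\kappa_v))$ is good.}\tag{2}$$

For a stem $t=(s,c)$, let $X_t$ be the set of $v$ for which there is a condition
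$$s_v=s^\frown(c,v,B_v,g_v)\in\mathbb R(\sigma,v)$$
such that $(s_v,h_1(\kappa_v))$ is good.

*Claim. If $X_t\in u(\beta)$ for some $\beta$, then $t$ is good.*

By diagonalization, fix $(A^*,h^*)$ such that $(t',A^*,h^*)\Vdash\varphi$ for every good $t'$. By gluing, there are $B\in\mathcal F(u\restriction\beta)$, $g\in F_u$ and a set $X\subseteq X_t$ in $u(\beta)$ with $B_v=B|v$ and $g_v=g|v$ for all $v\in X$. Put
$$B'=\{w\in B:B|w\in\mathcal F(w)\},\qquad Y=\{w:X|w\in w(\gamma)\text{ for some }\gamma<\ell(w)\}.$$
By (M3), $B'\in u(\gamma)$ for $\gamma<\beta$, and $Y\in u(\gamma)$ for $\beta<\gamma<\ell(u)$. So we can choose $A\in\mathcal F(u)$ and $h\in F_u$ with
$$A\subseteq A^*\cap(B'\cup X\cup Y),\qquad h(\kappa_v)\supseteq g(\kappa_v)\cup h_1(\kappa_v)\cup h^*(\kappa_v)\quad(v\in A).$$

Let $q\le(t,A,h)$. Let $w$ be the first measure sequence of $q$ beyond $s$ that is not in $B'$. If $w\in X$, put $v=w$. Otherwise $w\in Y\cup\{u\}$, and we extend $q$ by adding some $v\in X$ to the block of $w$.

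All measure sequences strictly between $s$ and $v$ now lie in $B'$. We may therefore intersect with $B$ the large sets in their blocks and in the block of $v$. The resulting condition extends $s_v{}^\frown(h_1(\kappa_v),u,A^*,h^*)$, so it forces $\varphi$. Hence $(t,A,h)\Vdash\varphi$, proving the claim.

By the claim and (M2), there is $A_2\subseteq A_1$ in $\mathcal F(u)$ such that $v\notin X_t$ whenever $v\in A_2$ and $t\in V_{\kappa_v}$ is not good. Let $p'=(c_0,u,A_2,h_1)$. If $p'\Vdash\neg\varphi$, we are done. Otherwise take $q\le p'$ forcing $\varphi$ with as few blocks as possible.

Suppose $q$ has more than one block, say $q=s^\frown(c,v,B,g)^\frown(c',u,A',h')$. Put $t=(s,c)$. By (2), $v\in X_t$. Since $v\in A_2$, the stem $t$ is good. Then $(t,A_2,h_1)\le p'$ has a direct extension forcing $\varphi$, contradicting minimality. So $q\le^*p$.

For conditions with several blocks, use induction on $\kappa$. Write $p=(p_0,p_1)$, where $p_0\in\mathbb R(\sigma,w)$ and $p_1$ is the last block. By the one-block case and closure, some $p_1^*\le^*p_1$ decides, for every $s\le p_0$, the statement "some $r$ in the generic filter has $(s,r)\Vdash\varphi$". Then whenever $(s,r)\le(p_0,p_1^*)$ forces $\varphi$, so does $(s,p_1^*)$.

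By induction, choose $p_0^*\le^*p_0$ deciding "some $s$ in the generic filter has $(s,p_1^*)\Vdash\varphi$". Then $(p_0^*,p_1^*)$ decides $\varphi$. ∎

### The extension

Assume $\ell(u)>0$, write $\kappa=\kappa_u$, and let $G\subseteq\mathbb R(0,u)$ be generic. Let $C$ be the set of $\kappa_w$ for $w\ne u$ occurring in $G$. For $\rho\in C$, let $w_\rho$ be the corresponding measure sequence and $G_\rho$ the induced generic on $\mathbb R(0,w_\rho)$. Let $G_0$ be trivial.

**Lemma 4.3.**

1. *$C$ is club in $\kappa$, and $\rho\in C$ is a limit point of $C$ iff $\ell(w_\rho)>0$.*
2. *If $\rho<\rho'$ are consecutive in $C\cup\{0\}$, then $V[G_{\rho'}]=V[G_\rho\times g]$, where $g$ is generic for $\mathbb L(\rho,\rho')^V$.*
3. *For $\rho\in C$, every subset of $(\rho^{++})^V$ in $V[G]$ lies in $V[G_\rho]$.*
4. *The uncountable cardinals of $V[G]$ below $\kappa$ are exactly the $(\rho^{+i})^V$ with $\rho\in C$ and $i\le3$. GCH holds below $\kappa$.*

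*Proof.* If $\ell(w)>0$, points can be added cofinally in $\kappa_w$. If $\ell(w)=0$, the large set of its block can be made empty. An ordinal strictly between consecutive cardinals of a condition can be prevented from being a limit of $C$ by shrinking one large set. Density now gives (1), and factoring gives (2).

For (3), let $\dot x$ name a subset of $\rho^{++}$, and factor a condition at $\rho$ as $(p_0,p_1)$. By Lemma 4.2 and closure, some $p_1^*\le^*p_1$ decides all the statements "some $r$ in the generic filter has $(s,r)\Vdash\xi\in\dot x$", for $s\le p_0$ and $\xi<\rho^{++}$. Below $(p_0,p_1^*)$, the set $\dot x$ is computed from $G_\rho$.

For (4), take $\rho>0$, $\rho'$ and $g$ as in (2). In $V[g]$, the cardinals $\rho^+,\rho^{++},\rho^{+3}$ are preserved, $\rho'=\rho^{+4}$, and $2^{\rho^{+i}}=\rho^{+i+1}$ for $i\le3$. The poset $\mathbb R(0,w_\rho)$ is $\rho$-linked and has size at most $\rho^+$, so it preserves these facts. By (3) at $\rho'$, they persist in $V[G]$. Similarly, $\min C=\omega_1=2^\omega$ in $V[G]$. Thus the non-limit points of $C$ are cardinals, and so are their limits. ∎

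**Lemma 4.4.** *If $u$ repeats, then $\kappa$ is inaccessible in $V[G]$.*

*Proof.* By Lemma 4.3 it suffices to prove regularity. Let $\ell(u)=\beta+1$, and let $\dot f$ name a function from some $\theta<\kappa$ to $\kappa$. For $\xi<\theta$, let $S_\xi$ be the set of stems of conditions deciding $\dot f(\xi)$. The value decided depends only on the stem $t$; call it $f_\xi(t)$. By $\kappa$-completeness and diagonalization, fix $(A,h)$ such that $(t,A,h)\Vdash\dot f(\xi)=f_\xi(t)$ whenever $t\in S_\xi$.

We claim that for $u(\beta)$-almost all $v$ and every $\xi<\theta$, the conditions with stem in $S_\xi$ are dense in $\mathbb R(0,v)$.

Suppose not. By (M2) and gluing, there are fixed $\xi,t,B,g$ such that, for almost all $v$, the condition $(t,B|v,g|v)$ of $\mathbb R(0,v)$ has no extension with stem in $S_\xi$. Here $g\in F_u$ and $B\in\mathcal F(u\restriction\beta)=\mathcal F(u)$. So $(t,B,g)$ is a condition in $\mathbb R(0,u)$. Extend it to $(t',B',g')$ with $t'\in S_\xi$. For almost all $v$, $(t',B'|v,g'|v)$ extends $(t,B|v,g|v)$, a contradiction.

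Given any condition, strengthen its last block to refine $(A,h)$, and add to that block a point $v$ as in the claim. For each $\xi$, every further extension can be extended below some $(t,A,h)$ with $t\in S_\xi\cap V_{\kappa_v}$. So the range of $\dot f$ is forced to lie in
$$\{f_\xi(t):\xi<\theta,\ t\in S_\xi\cap V_{\kappa_v}\},$$
which is bounded in $\kappa$. ∎

## 5. Proof of Theorem A

Let $\kappa$ be supercompact. By hypothesis there are $\kappa<\lambda<\lambda_1<\lambda_2$ with $\lambda$ Mahlo and $\lambda_1,\lambda_2$ inaccessible. By Laver's theorem [L], a forcing of size $\kappa$ gives a model $V_0$ in which $\kappa$ remains supercompact after any $\kappa$-directed closed forcing. Let $V^*=V_0[K_2][K_1][K]$ be the extension by
$$\operatorname{Col}(\lambda_1,{<}\lambda_2)\times\operatorname{Col}(\lambda,{<}\lambda_1)\times\operatorname{Col}(\kappa,{<}\lambda).$$
In $V^*$ the cardinal $\kappa$ is supercompact, its next three successors are $\lambda,\lambda_1,\lambda_2$, and $2^{\kappa^{+i}}=\kappa^{+i+1}$ for $i\le2$.

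Let $\Phi(\rho)$ be the conjunction of the following statements.

* **(a)** Every $\rho$-linked poset of size at most $\rho^+$ forces: if $\rho$ is a strong limit cardinal of cofinality $\omega$, then $\mathsf{PSP}(\rho)$ and $\mathsf T(\rho)$ hold.
* **(b)** For $\theta\in\{\rho,\rho^+,\rho^{++}\}$, every poset of size at most $\theta$ forces: if $\theta$ is a cardinal, then $\mathsf T(\theta)$ holds.

Then $\Phi(\kappa)$ holds in $V^*$. Part (a) is Theorem B over $V_0[K_2][K_1]$, where $\lambda$ is still Mahlo because $\lambda$-closed forcing preserves stationary subsets of $\lambda$. Part (b) is Lemma 3.2, applied with $H=K$, $K_1$ and $K_2$ respectively. In the last two cases the remaining collapses have size at most $\theta$, so they can be counted as part of the further forcing.

Take $j:V^*\to M$ and a repeating $u$ as in Lemma 4.1. Up to isomorphism, $M$ and $V^*$ have the same posets of the sizes occurring in $\Phi(\kappa)$. They also have the same dense subsets of these posets and the same nice names for subsets of $\kappa^{++}$. Corresponding extensions therefore have the same $L(\mathcal P(\theta))$ for $\theta\le\kappa^{++}$. So $M\models\Phi(\kappa)$, and $\Phi(\rho)$ holds for $U_u$-almost all $\rho$.

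Force with $\mathbb R(0,u)$ below a one-block condition whose large set contains only $v$ satisfying $\Phi(\kappa_v)$. Then $V^*\models\Phi(\rho)$ for every $\rho\in C$. We now go through the infinite cardinals $\theta<\kappa$ of $V^*[G]$, using Lemma 4.3.

* **$\theta=\omega$.** The reals are those of the Lévy collapse of the inaccessible $\min C$. Solovay's theorem gives $\mathsf{PSP}(\omega)$ and $\mathsf T(\omega)$.
* **$\theta$ is singular of cofinality $\omega$.** Then $\theta$ is a limit point of $C$, and $\mathcal P(\theta)\subseteq V^*[G_\theta]$. So $\theta$ is already a strong limit of cofinality $\omega$ in $V^*[G_\theta]$. The poset $\mathbb R(0,w_\theta)$ is $\theta$-linked and has size at most $\theta^+$. By (a), $\mathsf{PSP}(\theta)$ and $\mathsf T(\theta)$ hold.
* **$\theta$ is a non-limit point of $C$.** Then $\mathcal P(\theta)\subseteq V^*[G_\theta]$, which is an extension by a poset of size $\theta$. By (b), $\mathsf T(\theta)$ holds.
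* **$\theta=\rho^+$ or $\rho^{++}$ with $\rho\in C$.** Then $\mathcal P(\theta)\subseteq V^*[G_\rho]$, and (b) again gives $\mathsf T(\theta)$.
* **$\theta=\rho^{+3}$ with $\rho\in C$.** Let $\rho'$ be the next point of $C$. Then $\mathcal P(\theta)\subseteq V^*[g][G_\rho]$, where $g$ is generic for $\operatorname{Col}(\theta,{<}\rho')$. Lemma 3.2 gives $\mathsf T(\theta)$.

These cases cover all successor cardinals and all cardinals of countable cofinality below $\kappa$.

By Lemma 4.4, $V^*[G]$ has a least inaccessible cardinal $\delta\le\kappa$. Its rank initial segment of height $\delta$ satisfies ZFC + GCH, and every uncountable regular cardinal in it is a successor. For $\theta<\delta$, its version of $L(\mathcal P(\theta))$ is contained in that of $V^*[G]$ and has the same subsets of $\theta$. So it satisfies (1) and (2) of Theorem A.

Finally, $\mathsf T(\theta)$ implies that choice fails in $L(\mathcal P(\theta))$, and Shelah's theorem applies to the remaining cardinals. ∎

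## 6. Proof of Theorem C

Let $V_0$ be the Laver preparation, and let $K\subseteq\operatorname{Col}(\kappa,{<}\lambda)$ be generic over $V_0$. Let $E$ be generic over $V_0[K]$ for $\operatorname{Add}(\lambda^+,1)*\operatorname{Add}(\lambda^{++},1)$. This adds no subsets of $\lambda$, and in $V_0[K][E]$ the hypotheses of Lemma 4.1 hold. So there is a measure sequence $u$ on $\kappa$ of length $1$.

By (M3) with $A=\emptyset$, $u(0)$ concentrates on sequences of length $0$. Let $G\subseteq\mathbb R(0,u)$ be generic over $V_0[K][E]$, below a condition allowing only such sequences. By Lemma 4.3, $C$ has order type $\omega$, $\kappa$ becomes $\aleph_\omega$, and GCH holds below $\kappa$.

The poset $\mathbb R(0,u)$ and its nice names for subsets of $\kappa$ have hereditary size at most $\lambda$, so they belong to $V_0[K]$. Hence $W=V_0[K][G]$ has the same subsets of $\kappa$ as $V_0[K][E][G]$. By Proposition 3.1, $W$ is a Solovay extension of a model $M$ that is an extension of $V$ by a forcing of size less than $\lambda$. Let $N=N(M,W)$.

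Let $\mathbb S={}^{<\lambda}\mathcal P(\kappa)$, ordered by end-extension. It is the same in $N$ and in $W$, and it is $\lambda$-closed in $W$. Let $g\subseteq\mathbb S$ be $W$-generic. Our final model is $N[g]$. It has the same $\kappa$-sequences of ordinals as $W$, and $g$ enumerates $\mathcal P(\kappa)$ in length $\lambda=\kappa^+$.

**Choice.** By the $\lambda$-c.c., every $\kappa$-sequence of ordinals in $W$ has the form $e\circ y$. Here $e\in M$ is a function on an ordinal below $\lambda$, and $y\in{}^\kappa\lambda$ is coded by a subset of $\kappa$. So every nonempty set in $N$ is, in $N$, a surjective image of some $\eta\times\mathcal P(\kappa)$. Hence $N[g]\models\mathrm{ZFC}$. Since $V\subseteq N[g]\subseteq W[g]$, the intermediate model theorem shows that $N[g]$ is a forcing extension of $V$.

**Definability.** In $N$, the poset $\mathbb S$ is weakly homogeneous and definable from $\kappa$. Thus any set of ordinals or subset of ${}^\omega\kappa$ that is definable in $N[g]$ from $a\in N$ is definable in $N$ from $a$ and $\kappa$. Theorem 2.6 now gives (1).

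Let $x\subseteq\kappa$, and take a small extension $M_1$ containing $x$. By the previous paragraph and Corollary 2.5,
$$\mathrm{HOD}_x^{N[g]}\subseteq M_1 .$$
Since $\lambda$ is inaccessible in $M_1$, this gives (2).

Under the coding hypothesis, every set in $V$ remains ordinal definable in every set-forcing extension. So $V\subseteq\mathrm{HOD}_x^{N[g]}\subseteq M_1$. By the intermediate model theorem, $\mathrm{HOD}_x^{N[g]}$ is an extension of $V$ by a forcing of size less than $\lambda$. By the Lévy–Solovay theorem, $\lambda$ is supercompact there if it is supercompact in $V$. ∎

## 7. Two remaining questions

At uncountable regular cardinals, Theorem A gives $\mathsf T(\kappa)$ but does not give Schlicht's perfect set property. Can that property hold at all regular cardinals together with $\mathsf{PSP}(\kappa)$ at all $\kappa$ of countable cofinality?

Theorem C controls ordinal definability at one singular cardinal. Can $\kappa^+$ be inaccessible in $\mathrm{HOD}_x$ for all $x\subseteq\kappa$ and all $\kappa$ of countable cofinality simultaneously?
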